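\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\bar{\mathbb{E}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\wick}[1]{\,{:}#1{:}\,}

\begin{document}
\title[An Edgeworth expansion for $M/GI/n+GI$ queues]{An Edgeworth expansion for the steady state of $M/GI/n+GI$ queues in the Halfin--Whitt regime and staffing to within one server}
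\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the leading error of the Halfin--Whitt approximation to the steady state of a many-server queue with Poisson arrivals of rate $\lambda$ and general service times, with or without abandonment. The distribution function of the scaled number in system equals its limit plus $\lambda^{-1/2}$ times a correction, with a uniform remainder $O(\lambda^{-1/2-c})$. The correction is given by a formula in terms of the limiting stochastic Volterra equation. The mean queue length has a similar expansion.

As a consequence, the least number of servers with which an $M/GI/n$ queue meets a target for the probability of delay is $\lceil\lambda+\beta\sqrt\lambda+b_*+o(1)\rceil$, where $\beta$ and $b_*$ do not depend on $\lambda$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a service system with arrival rate $\lambda$ and unit mean service time, the square-root rule prescribes about $\lambda+\beta\sqrt\lambda$ servers \cite{BMR}. The rule rests on limit theorems for the steady state, which go back to Halfin and Whitt \cite{HW}. Such a limit does not change when a fixed number of servers is added or removed. The number of servers that is really needed is therefore decided by the next term, of order $\lambda^{-1/2}$. For exponential service times this term has been extracted from the Erlang formulas \cite{JLZ2,ZLZ}. For general service times there is no formula to expand, and the limit is not a finite-dimensional Markov process.

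Our starting point is the paper of Jin, Pang, Xu and Xu \cite{JPXX}. They approximate the invariant measure of the limiting diffusion for phase-type service, and they pass from it to the $M/Ph/n+M$ queue by the error bound of Braverman and Dai \cite{BD}. They note that this last step lacks a counterpart for non-Markovian queues. Here we keep Poisson arrivals, allow general service and patience times, and compute the leading term of the error.

\subsection{Summary of results and contributions}
Customers arrive as a Poisson process of rate $\lambda$ and are served in order of arrival by $n$ non-idling servers. Service times $S$ have mean one, distribution function $F=1-\bar F$ and density $f$. A customer abandons if her service has not begun within her patience time $\Gamma$, which has survival function $\bar G$ and hazard rate $\fa$. All these variables are independent.

\begin{assumption}\label{ass}
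$S$ has finite moments of all orders, $f\in C^2[0,\infty)$, and $f+|f'|+|f''|\le C\bar F$. In addition, one of the following holds.

(a) $\Gamma$ has finite moments of all orders, $\fa$ is bounded, and $\fa(x)=\alpha+\alpha_1x+O(x^2)$ as $x\downarrow0$, with $\alpha>0$. Here $\beta\in\R$ is arbitrary.

(b) There is no abandonment, so that $\fa\equiv0$ and $\alpha=\alpha_1=0$. Here $\beta>0$.
\end{assumption}

All phase-type and lognormal service times are covered. Fix $\beta$ and $b_0\ge1$, and let
\begin{equation}\label{e:n}
n=\lambda+\beta\sqrt\lambda+b,\qquad |b|\le b_0.
\end{equation}
The system regenerates when it empties, and it converges in total variation to its steady state. In case (a) this follows by comparison with an infinite-server queue; for case (b) see \cite[Chapter XII]{As}. Let $N$ be the steady-state number in system and $X^n=(N-n)/\sqrt\lambda$.

Functions on $[0,\infty)$ are extended by zero to $\R$. Put
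\[
H=\bar F\,\1_{[0,\infty)},\quad \kappa=f-\alpha H,\quad H_a=H(\cdot-a),\quad\kappa_a=\kappa(\cdot-a),\quad I_{a,x}=\1_{[a,a+x)}.
\]
Let $\cW$ be a white noise on $\R\times\R_+$ with intensity $\dif a\,f(x)\dif x$. Put $\zeta(t)=\int I_{a,x}(t)\,\cW(\dif a,\dif x)$, and let $B$ be the Brownian motion with $\dif B_a=\cW(\dif a\times\R_+)$. The {\bf limit process} is the stationary solution, constructed in Lemma \ref{l:limit}, of
\begin{equation}\label{e:limit}
X_*(t)=-\beta+\zeta(t)+\int_0^\infty\kappa(r)X_*^+(t-r)\,\dif r .
\end{equation}
We abbreviate $X_*(0)$ to $X_*$.

To describe the correction, let $\nu=\sum_{k\ge1}f^{*k}$ be the renewal density, $\varrho=\frac32\1_{[0,1)}-\frac12\1_{[1,2)}$ and $\varrho_\tau=\tau^{-1}\varrho(\cdot/\tau)$. For a function $\psi$ of bounded variation define the Gaussian variable
\[
\cI_\tau(\psi)=\int_{-\infty}^0(y'+\nu*y')\,\dif B,\qquad y=\varrho_\tau*\psi .
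\]
Writing $\wick{\cdot}$ for the Wick product, set
\begin{equation}\label{e:H}
\begin{split}
\cH_{\tau,b}=\int_{-1/\tau}^{-4\tau}\Big\{&\frac16\int_0^\infty f(x)\wick{\cI_\tau(I_{a,x})^3}\dif x-\Big(b+\frac{\alpha_1}2X_*^+(a)^2\Big)\cI_\tau(H_a)\\
&-X_*^+(a)\Big(\frac12\int_0^\infty(f'+\alpha f)(x)\wick{\cI_\tau(I_{a,x})^2}\dif x+\wick{\cI_\tau(H_a)\cI_\tau(\kappa_a)}\Big)\Big\}\dif a .
\end{split}
\end{equation}
The first term is the skewness of the arrivals and departures. The second is a change of drift. The third is the change of covariance caused by waiting. Let $\gamma_\sigma$ be the density of $\mathcal N(0,\sigma^2)$, and define, with $\tau\to0$ along powers of $2$,
\begin{equation}\label{e:Psi}
\begin{gathered}
\cE_b(h)=\lim_{\tau\to0}\E[h(X_*)\cH_{\tau,b}],\\
\Psi_b(x)=\lim_{\sigma\to0}\cE_b(\1_{[x,\infty)}*\gamma_\sigma),\qquad q_b=\lim_{\sigma\to0}\cE_b\big((\cdot)^+*\gamma_\sigma\big).
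\end{gathered}
\end{equation}
None of these quantities depends on $\lambda$.

\begin{theorem}[Edgeworth expansion]\label{t:main}
Under Assumption \ref{ass}, $X_*$ has a continuous, strictly positive density $p$. The limits defining $\Psi_b$ and $q_b$ exist, and $\Psi_b=\Psi_0-b\Upsilon$ for bounded continuous functions $\Psi_0$ and $\Upsilon$. There are constants $c,C>0$ such that the following hold for all large $\lambda$ and all $n$ satisfying \eqref{e:n}.

(i) For every integer $k$, with $x_k=(k-n)/\sqrt\lambda$,
\[
\Big|\PP(N\ge k)-\PP(X_*\ge x_k)-\frac1{\sqrt\lambda}\Big(\frac{p(x_k)}2+\Psi_b(x_k)\Big)\Big|\le C\lambda^{-1/2-c}.
\]

(ii) $\big|\E(N-n)^+-\sqrt\lambda\,\E X_*^+-q_b\big|\le C\lambda^{-c}$.
\end{theorem}

Since arrivals are Poisson, the choice $k=n$ expands the probability of delay. This yields our second result.

\begin{theorem}[Staffing]\label{t:staff}
Consider case (b) of Assumption \ref{ass}. For each $\epsilon\in(0,1)$ there is a unique $\beta>0$ with $\PP(X_*\ge0)=\epsilon$. For this $\beta$ we have $\Upsilon(0)\ge p(0)>0$, and the least $n$ for which the steady-state probability of delay is at most $\epsilon$ equals
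\[
\big\lceil\lambda+\beta\sqrt\lambda+b_*+O(\lambda^{-c})\big\rceil,\qquad b_*=\frac{p(0)/2+\Psi_0(0)}{\Upsilon(0)} .
\]
\end{theorem}

Thus rounding $\lambda+\beta\sqrt\lambda+b_*$ upwards gives exactly the optimal number of servers, unless that number is within $O(\lambda^{-c})$ of an integer. In the exceptional case it errs by at most one server.

\begin{remark}
The limit $X_*$ depends on the patience times only through $\alpha$. For phase-type service and $\alpha>0$, comparison with \cite{BD} therefore shows that $X_*$ is the sum of the coordinates under the invariant measure computed in \cite{JPXX}, for Poisson arrivals. Theorem \ref{t:main} gives the error of using that measure for the number in system. We do not treat renewal arrivals or the vector of phase counts, and we have not optimized $c$.
\end{remark}

\subsection{Related works}\

{\it (a) Limits.} Equations of the form \eqref{e:limit} were obtained on finite time intervals by Reed \cite{Re} and, with abandonment, by Mandelbaum and Mom\v cilovi\'c \cite{MM}. The phase-type diffusion is due to Dai, He and Tezcan \cite{DHT}. Convergence of steady states was proved by Dai, Dieker and Gao \cite{DDG} for $GI/Ph/n+M$ queues. For $GI/GI/n$ queues with smooth service densities it was proved by Aghajani and Ramanan \cite{AR}, following the tightness theorem of Gamarnik and Goldberg \cite{GG}. These results give no rate.

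{\it (b) Error bounds and expansions.} Stein's method gives error bounds for the Erlang models \cite{BDFe}, for $M/Ph/n+M$ queues \cite{BD}, and for a class of Markov chains \cite{Gu}; the erratum to \cite{Gu} lowers its exponent by an arbitrarily small amount. Braverman and Scully \cite{BS} allow general primitives in several models, which do not include a many-server queue with general service times. Corrections to the limit are known for exponential service \cite{JLZ2,ZLZ}, for deterministic service \cite{JLZ1}, and for one-dimensional Markov chains \cite{BDFa}. They rely on exact formulas or on the one-dimensional structure. We know of no earlier expansion for a general, or even a general phase-type, service distribution.

{\it (c) Methods.} We replace the customers by Gaussian noise in order of arrival. This is Lindeberg's method for martingales \cite{Bo}; a Markovian version for queues appears in \cite{JPPX}. As in \cite{JPXX}, Gaussian integration by parts compensates for the kink in the drift. Our perturbations are step functions, which are not Cameron--Martin directions, so we first decompose them dyadically, in the manner of Littlewood and Paley. The lattice is handled by the level-crossing identity, a special case of the basic adjoint relationship used in \cite{BD}. Appendix \ref{a:A} adapts the coupling proof of the renewal theorem \cite{Li} and, in case (b), the comparison with a permanently busy system in \cite{GG}.

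\subsection{Organization of the paper}
Section \ref{s:2} writes the queue as an exact solution of a Volterra equation. Section \ref{s:3} proves a first-order estimate, and Section \ref{s:4} proves the expansion for smooth test functions. Section \ref{s:5} combines the two. The appendices contain the stability estimate for the Volterra equation and the moment bounds for the queue.

\subsection{Notations}
We write $\e=\lambda^{-1/2}$ and $\omega(r)=(1+r)^{-2}$, and take $\lambda$ large. Positive constants $c,C$ may depend on the two distributions, $\beta$ and $b_0$. The letter $Z$ denotes nonnegative random variables with $\|Z\|_{L^p}\le C_p$ for every $p$, uniformly in $\lambda$, $b$ and all time parameters. These symbols may change from line to line. We write $Y\approx Y'$ if $\|Y-Y'\|_{L^p}\le C_p\e^{c_p}$ for every $p$. When $|Y|+|Y'|\le Z$, it is enough to check this for $p=1$.

For a path $x$, and for a right-continuous $\psi$ that vanishes before $a$ and at infinity, put
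\[
\|x\|_t=|x(t)|+\int_0^t\omega(t-v)|x(v)|\,\dif v,\qquad |\psi|_a=\int_{[a,\infty)}(1+v-a)^3\,|\dif\psi|(v).
\]
For $a\le v\le t$ we have $\omega(t-v)\le(1+v-a)^2\omega(t-a)$ and $\|\psi\|_t\le C\omega(t-a)|\psi|_a$.

\section{The limit and an exact equation for the queue}\label{s:2}

\subsection{The solution map}
For a bounded measurable input $x$ on $[0,t]$, the equation $X=x+\kappa*X^+$ has a unique bounded solution. Put $\Phi_t(x)=X(t)$. One-sided directional derivatives exist, and solving the linearized equation gives
\begin{equation}\label{e:grad}
\partial_y\Phi_t(x)=y(t)+\int_0^tg(r)\vartheta(r)y(t-r)\,\dif r,\qquad g=\kappa+\kappa*(\vartheta g).
\end{equation}
Here $\vartheta$ takes values in $\{0,1\}$, and $\vartheta(r)=\1\{X(t-r)>0\}$ whenever $X(t-r)\ne0$.

In case (a) we call every random input \emph{tame}. In case (b) we call $x$ tame if $x\le-\beta/2+y$, where
\begin{equation}\label{e:tame}
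|y(v)|\le Z,\qquad\Big|\int_v^{v'}y\Big|\le(1+v'-v)^{1/2}Z\qquad\text{for all }v\le v'.
\end{equation}
The following proposition is proved in Appendix \ref{a:A}.

\begin{proposition}\label{p:grad}
(i) $|\nu(r)-1|\le C_q(1+r)^{-q}$ for every $q$.

(ii) At a tame input, $|g(r)|+|g'(r)|\le Z\omega(r)$. For tame inputs $x$ and $x'$,
\[
|\Phi_t(x)-\Phi_t(x')|\le Z\|x-x'\|_t .
\]
In case (a), $Z$ is a constant. In case (b) it is a polynomial in the seminorms \eqref{e:semi} of the functions $y$ in \eqref{e:tame}.
\end{proposition}

Let $\zeta_s(t)=\int_{a\ge s}I_{a,x}(t)\,\cW(\dif a,\dif x)$. Since $H+H*\nu=1$ on $[0,\infty)$, adding the drift $y'+\nu*y'$ to $B$ on $[s,T]$ adds $y$ to $\zeta_s$ on $[s,T]$, for any $y\in H^1[s,T]$ with $y(s)=0$. By Proposition \ref{p:grad}(i),
\begin{equation}\label{e:CM}
\|y'+\nu*y'\|_{L^2[s,T]}=\|y'+y+(\nu-1)*y'\|_{L^2[s,T]}\le C\|y\|_{H^1[s,T]} .
\end{equation}

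\begin{lemma}\label{l:limit}
The solutions with input $-\beta+\zeta$ started at time $-T$ converge in every $L^p$, at rate $1/T$, to a stationary solution of \eqref{e:limit}. It satisfies $|X_*|\le Z$ and $\E|X_*(t)-X_*(0)|\le C|t|^{1/2}$ for $|t|\le1$. The law of $X_*$ has a density that is locally bounded away from zero, and is bounded above by a constant independent of $\beta$.
\end{lemma}

\begin{proof}
The covariance $\int_{|t|}^\infty\bar F$ of $\zeta$ is integrable, so the input is tame. A nonpositive input gives $X^+=0$. Starting at $-T$ is thus the same as starting earlier with the input $-|\beta|$ before $-T$. Proposition \ref{p:grad} now gives the convergence and, by comparison with the constant input $-|\beta|$, the moments. The bound on increments follows from \eqref{e:limit}.

By Gronwall's inequality, $|g|\le C$ on $[0,1]$ for every input. Let $y$ rise linearly from $0$ to $1$ on $[-t_0,0]$ and vanish earlier, with $t_0$ small. By \eqref{e:grad}, the derivative of $X_*(0)$ in the direction $y$ lies in $[\frac12,2]$. By \eqref{e:CM}, $\zeta$ is the sum of $y$ times a nondegenerate normal variable and an independent process. Conditioning on that process gives both bounds on the density.
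\end{proof}

\subsection{The queue}
Start the queue empty at time $0$. Let $N(t)$ be the number in system, $Q(t)=(N(t)-n)^+$ and $X^n(t)=\e(N(t)-n)$. Let $V(t)$ be the time from $t$ until fewer than $n$ of the customers who arrived by time $t$ are present. Suppose that $A$ customers arrive in $(t,t+x]$, and that $A'$ of them have patience greater than $x$. By the service discipline,
\begin{equation}\label{e:VQ}
V(t)>x\ \Rightarrow\ Q(t+x)\ge A',\qquad V(t)\le x\ \Rightarrow\ Q(t+x)\le A .
\end{equation}

A customer who arrives at time $a$ has offered wait $w=V(a-)$. She leaves the queue at $e=a+w\wedge\Gamma$ and the system at $d=e+S\1\{\Gamma>w\}$. Define
\begin{equation}\label{e:psi}
\begin{split}
\psi_{a,w}&=\1_{[a,d)}-\kappa*\1_{[a,e)}\\
&=H_a+\1\{\Gamma>w\}\big(\1_{[e,d)}-H_e\big)+\alpha\int_a^eH_v\,\dif v-\1\{\Gamma\le w\}H_e .
\end{split}
\end{equation}
The second line uses $f*\1_{[a,e)}=F(\cdot-a)-F(\cdot-e)$. Note that $\psi_{a,0}=I_{a,S}$. With $\bE$ denoting expectation over $(S,\Gamma)$ alone,
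\begin{equation}\label{e:chi}
\bE\psi_{a,w}=H_a+\chi_{a,w},\qquad\chi_{a,w}=\int_0^wH_{a+x}\,(\alpha-\fa(x))\bar G(x)\,\dif x .
\end{equation}
In particular $|\chi_{a,w}(t)|\le Cw^2\omega(t-a)$. Let $\psi_i$ be the function \eqref{e:psi} of the $i$th customer, who arrives at $a_i$. Then $N-\kappa*Q=\sum_i\psi_i$. Hence
\begin{equation}\label{e:exact}
X^n(t)=\Phi_t(\fm+\xi_s)\qquad\text{for }t\le s,
\end{equation}
where
\[
\xi_s=\e\sum_{a_i\le s}\psi_i-\e(\lambda+b)\int_0^sH_a\,\dif a,\qquad \fm(t)=-\beta-\e(\lambda+b)\int_t^\infty\bar F .
\]
Comparison with the nonpositive input $\fm-2|\beta|$ shows that, if $\fm+y$ is tame,
\begin{equation}\label{e:plus}
\Phi_t(\fm+y)^+\le Z(1+\|y\|_t).
\end{equation}
The next proposition is proved in Appendix \ref{a:B}.

\begin{proposition}\label{p:mom}
For all $s,t\ge0$ we have $V(t)\le\e Z$ and $|\xi_s(t)|\le Z$, and $\fm+\xi_s$ is tame.
\end{proposition}

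\subsection{A rough coupling}
\begin{lemma}\label{l:coup}
(i) For each $s\ge0$ one can couple $\cW$ with the queue so that the restriction of $\cW$ to $\{a\ge s\}$ is independent of the queue and $\xi_s(t)+\zeta_s(t)\approx\zeta(t)$ for $t\ge\lambda$. Consequently $\Phi_t(\fm+\xi_s+\zeta_s)\approx X_*(t)$ for $t\ge2\lambda$.

(ii) $V(t)/\e\approx X^n(t)^+$ for $t\ge2\lambda$.
\end{lemma}

\begin{proof}
(i) The difference $\psi_{a,w}(t)-I_{a,S}(t)$ has mean $\chi_{a,w}(t)$ and second moment at most $Cw(1+w)^C\omega(t-a)$. By Proposition \ref{p:mom}, $\xi_s(t)$ is therefore within $C\e^{1/2}$ in $L^2$ of $\e$ times the centered number of Poisson points $(a_i,a_i+S_i)$ in the region $\{a\le s\wedge t,\ a+x>t\}$.

Partition the $(a,a+x)$-plane into squares of side $\ell=\e^{1/2}$, and intersect them with $\{0\le a<s\}$. By Skorokhod embedding, a centered Poisson variable of variance $\theta$ can be coupled with $\mathcal N(0,\theta)$ with mean square error at most $C\sqrt\theta$. Use such couplings independently in the squares to define their $\cW$-masses, and complete $\cW$ with independent randomness. The square roots of the intensity masses of the squares inside the region sum to at most $C/\ell$. The squares meeting its boundary have total mass at most $C\ell$. The mean square error is thus at most $C(\e/\ell+\ell)\le C\e^{1/2}$. The noise from $a<0$ has variance $\int_t^\infty\bar F$, which is negligible for $t\ge\lambda$. The last assertion follows from Proposition \ref{p:grad} and Lemma \ref{l:limit}.

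(ii) Take $x=\e y\le1$ in \eqref{e:VQ}. If exactly one of $V(t)/\e$ and $X^n(t)^+$ exceeds $y$, then $|X^n(t)^+-y|$ is at most
\[
\Delta_y=|X^n(t+x)-X^n(t)|+|\e A-y|+|\e A'-y| .
\]
By (i) and Lemma \ref{l:limit}, $\E\Delta_y\le C(1+y)^2\e^c$. Integrate the probability of this event over $y\le M$, distinguishing $\Delta_y>z$ from $\Delta_y\le z$, and use the moment bounds for $y>M$. This gives
\[
\E|V(t)/\e-X^n(t)^+|\le CM^3\e^c/z+2z+C/M .
\]
Choose $z$ and $1/M$ to be suitable small powers of $\e$.
\end{proof}

\section{A first-order estimate}\label{s:3}

Fix an integer $T\ge\lambda^{10}$, and write $\|\cdot\|=\|\cdot\|_T$ and $r=T-s$. All bounds are uniform in $T$. They pass to the steady state on letting $T\to\infty$, by the moment bounds above.

\subsection{The departure rate}
The service hazard rate $\fh=f/\bar F$ is bounded and Lipschitz. Let $\mu$ be the departure intensity at time $T$, that is, the sum of the current hazard rates of all customers present. Put $D^n=\e(\mu-\lambda)$. For $a\le T$ define
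\[
z_{a,w}=\fh(T-e)\1\{e\le T<d\}+\fa(T-a)\1\{T<e\}+\kappa(T-a)-\kappa(T-e).
\]
Summing over customers gives $\sum_iz_i=\mu+\kappa(0)Q(T)+\kappa'*Q(T)$. Also $\bE z_{a,w}$ is minus the derivative of $\bE\psi_{a,w}$ at $T$, so that $\bE z_{a,w}=f(T-a)-\chi'_{a,w}(T)$.

In this section each path carries an extra real coordinate $z$. To $\psi_{a,w}$, $I_{a,x}$, $H_a$ and $\chi_{a,w}$ we attach, respectively,
\[
z_{a,w},\qquad\fh(T-a)I_{a,x}(T),\qquad f(T-a),\qquad-\chi'_{a,w}(T),
\]
and to $\fm$ we attach $0$. Then $\xi_s$ and $\zeta_s$ acquire such a coordinate by linearity. We add $|z|$ to $\|\cdot\|$ and $|z|/\omega(T-a)$ to $|\cdot|_a$. For an input $(x,z)$ with solution $X$, put
\[
D(x,z)=z-\kappa(0)X^+(T)-\kappa'*X^+(T).
\]
By \eqref{e:exact}, $D^n=D(\fm+\xi_T)+O(\e)$, with a deterministic error. The stationary counterpart is
\[
D_*=\int\fh(-a)I_{a,x}(0)\,\cW(\dif a,\dif x)-\kappa(0)X_*^+(0)-\int_0^\infty\kappa'(v)X_*^+(-v)\,\dif v .
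\]

\begin{lemma}\label{l:one}
We have $|\psi_{s,w}|_s\le C(1+w+S)^4$ and
\[
\|\chi_{s,w}\|\le C(1+w)^C\big(w^2\omega(r)+w\1\{r\le w\}\big),
\]
where the last term comes only from the extra coordinate. One can couple $\psi=\psi_{s,w}$ with $\psi^0=I_{s,S'}$, where $S'$ has density $f$, so that for every $j\ge0$
\[
\bE\big[|\psi-\psi^0|_s(|\psi|_s+|\psi^0|_s)^j\big]\le C_jw(1+w)^{C_j}.
\]
\end{lemma}

\begin{proof}
The first two bounds are read off from the definitions. For every $q$,
\[
\int(1+x)^q|f(x-w)-f(x)|\,\dif x\le C_qw(1+w)^q,\qquad \PP(\Gamma\le w)\le Cw .
\]
Couple $w+S$ and $S'$ maximally, independently of $\Gamma$. The events $\{w+S\ne S'\}$ and $\{\Gamma\le w\}$ then contribute at most $C_jw(1+w)^{C_j}$. Outside them the two paths differ by $\kappa*\1_{[s,s+w)}$, and the extra coordinates differ by at most $Cw(1+w+S)^2\omega(r)$. For $r\ge w$ the latter holds because $\fh$ and $\kappa$ are Lipschitz on $[0,\infty)$. For $r<w$ both coordinates equal $f(0)+O(r)$.
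\end{proof}

\subsection{Interpolation}
Let $\delta=2^{-J}\in(\lambda^{-10}/2,\lambda^{-10}]$. Let $\pi$ replace a path on $[0,T)$ by its averages over the cells $[j\delta,(j+1)\delta)$, keeping the value at $T$ and the coordinate $z$. Its range is finite-dimensional, and $\|\pi y\|\le C\|y\|$. Let $\eta$ be a centered Gaussian vector in this range, independent of everything else, with independent coordinates. Their variances are $\delta$ for each cell, $\delta+\varsigma^2$ for the value at $T$, and $1$ for $z$. We take $\varsigma=0$ in this section and $\varsigma>0$ in the next.

For a Lipschitz function $k$, let $\varphi$ be either $k\circ\Phi_T$ or $D\cdot k\circ\Phi_T$. With $\zeta_s$ independent of the queue, define
\[
u(s,y)=\E\,\varphi\big(\fm+\pi(y+\zeta_s)+\eta\big).
\]
This is a nondegenerate Gaussian convolution in finite dimension. It is smooth in $y$, and
$\partial_su=-\frac12\int f(x)u''[I_{s,x}^2]\dif x$ for almost every $s$. Here $u^{(m)}[\psi^m]$ is the $m$th derivative in the direction $\psi$. Write $\psi=\psi_{s,V(s)}$. Dynkin's formula for the marked Poisson process, Taylor's formula and \eqref{e:chi} give
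\begin{equation}\label{e:dynkin}
\E u(T,\xi_T)-u(0,0)=\e\int_0^T\E\big[\cR^1_s+\cR^2_s+\cR^3_s\big]\dif s,
\end{equation}
where, with derivatives taken at $(s,\xi_s)$ unless indicated,
\begin{gather*}
\cR^1_s=u'[\e^{-2}\chi_{s,V(s)}-bH_s],\qquad \cR^2_s=\frac1{2\e}\bE\big(u''[\psi^2]-u''[(\psi^0)^2]\big),\\
\cR^3_s=\frac12\int_0^1(1-\theta)^2\,\bE u'''(s,\xi_s+\theta\e\psi)[\psi^3]\,\dif\theta .
\end{gather*}

The inputs that occur in these terms are
\begin{equation}\label{e:hyb}
\fm+\pi(\xi_s+\theta\e\psi+\zeta_s)+\eta,\qquad0\le\theta\le1 .
\end{equation}
They are tame by Proposition \ref{p:mom}. By Lemma \ref{l:coup}, the corresponding solution $X$ satisfies
\begin{equation}\label{e:hyb2}
X(t)\approx X_*(t),\qquad T/2\le t\le T,
\end{equation}
where at $t=T$ the added noise of variance $\varsigma^2$ has to be subtracted.

We have $|D|\le Z$ at these inputs, by \eqref{e:plus}, Lemma \ref{l:one} and Rosenthal's inequality. Applying \eqref{e:grad} at each time $t\le T$ gives $|\partial_yD|\le Z\|y\|$. Hence
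\begin{equation}\label{e:lip}
L:=\sup_{\|y\|\le1}|\partial_y\varphi|\le Z\,(|k|+|k'|)(X(T)),
\end{equation}
where $|k'|$ is the local Lipschitz constant. For $\varphi=k\circ\Phi_T$ the term $|k|$ is absent. Let $\Lambda(s,y)$ be the $L^2$ norm of $L$ with respect to $(\zeta_s,\eta)$ at the input $\fm+\pi(y+\zeta_s)+\eta$.

Finally, the two ends of \eqref{e:dynkin} are the expectations we wish to compare, up to $O(\e^2)$. For $u(T,\xi_T)$, note that $\xi_T=X^n-\fm-\kappa*(X^n)^+$ on $[0,T]$ and that $X^n$ jumps at rate at most $\lambda+CN$. Thus $\|\xi_T-\pi\xi_T\|$ has $L^2$ norm $O(\lambda\sqrt\delta)$. For $u(0,0)$, use $T\ge\lambda^{10}$ and Lemma \ref{l:limit} to pass to the stationary limit. The $z$-coordinate of $\eta$ has no effect, because $\varphi$ is affine in $z$. The noise of variance $\varsigma^2$ replaces $k\circ\Phi_T$ by $(k*\gamma_\varsigma)\circ\Phi_T$.

\subsection{Derivatives in the direction of a step}
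\begin{lemma}\label{l:der}
Let $\bar r=(r+\delta)\wedge1$, and put $K_1=1$, $K_2=\bar r^{-1/2}$ and $K_3=\bar r^{-1}+\log\lambda$. For $m\le3$ and directions vanishing before $s$,
\[
|u^{(m)}(s,y)[\psi_1,\dots,\psi_m]|\le C\Lambda(s,y)\,\omega(r)K_m\prod_j|\psi_j|_s .
\]
If $0<\varsigma\le1$, then $K_m$ may be replaced by $\varsigma^{-2}\log\lambda$.
\end{lemma}

\begin{proof}
Let $|\cdot|_{\rm CM}$ be the Cameron--Martin norm of the Gaussian vector $\pi\zeta_s+\eta$. Integration by parts in all directions but one, followed by the Cauchy--Schwarz inequality, gives
\begin{equation}\label{e:ibp}
|u^{(m)}[y_1,\dots,y_m]|\le C\|\partial_{\pi y_1}\varphi\|_{L^2}\prod_{j\ge2}|\pi y_j|_{\rm CM}\le C\Lambda\|y_1\|\prod_{j\ge2}|\pi y_j|_{\rm CM}.
\end{equation}
By \eqref{e:CM}, $|\pi y|_{\rm CM}\le C(\|y\|_{H^1[s,T]}+|z|)$ if $y$ vanishes up to time $s$. Indeed, the drift in \eqref{e:CM} moves the extra coordinate by at most $C\|y\|_{H^1}$, and $\eta$ absorbs this. A bounded vector with boundedly many nonzero coordinates has norm $|\cdot|_{\rm CM}\le C\delta^{-1/2}$, again because of $\eta$. This proves the first assertion when $r<4\delta$.

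Suppose that $r\ge4\delta$. Put $\tau_l=2^{-l}$, and let $l_0\le J$ be the least $l$ with $\tau_l\le(r\wedge1)/4$. Let $R(t)=\int_0^t\varrho$. For $v\ge s$ and $l_0\le l\le J$ define
\[
R_{v,l}(t)=\begin{cases}1-R((v-t)/\tau_l),&T-2\tau_l<v\le T,\\ R((t-v)/\tau_l),&\text{otherwise,}\end{cases}
\]
and put $R_{v,J+1}=\1_{[v,\infty)}$. Let $P_l\psi=\int R_{v,l}\,\dif\psi(v)$, with the extra coordinate unchanged, so that $P_{J+1}\psi=\psi$.

For $v\le T$ the function $\phi_{v,l}=R_{v,l}-R_{v,l-1}$ is bounded, is supported in $[s,T]$ within distance $4\tau_l$ of $v$, and vanishes at $T$. Its integral is zero, because $\int t\varrho(t)\dif t=0$. For $l\le J$ it has Lipschitz constant $C/\tau_l$. Therefore
\begin{equation}\label{e:pieces}
\begin{aligned}
\|(P_l-P_{l-1})\psi\|&\le C\tau_l\,\omega(r)|\psi|_s,&|\pi(P_l-P_{l-1})\psi|_{\rm CM}&\le C\tau_l^{-1/2}|\psi|_s,\\
\|P_l\psi\|&\le C\omega(r)|\psi|_s,&|\pi P_l\psi|_{\rm CM}&\le C\tau_l^{-1/2}|\psi|_s .
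\end{aligned}
\end{equation}
Expand each direction as $P_{l_0}\psi+\sum_{l>l_0}(P_l-P_{l-1})\psi$. In each term apply \eqref{e:ibp} with the finest piece as $y_1$. The terms whose finest piece has index $l>l_0$ contribute in total $\tau_l\cdot\tau_l^{-(m-1)/2}$, times $C\Lambda\omega(r)\prod|\psi_j|_s$. The remaining term contributes $\tau_{l_0}^{-(m-1)/2}$ times the same factor. Since $J=O(\log\lambda)$, summation gives $K_m$.

If $\varsigma>0$ and $r\le1$, split $P_{l_0}\psi$ (or $\psi$, when $r<4\delta$) once more. The part made of its value at $T$ and its extra coordinate has $|\cdot|_{\rm CM}$-norm $O(1/\varsigma)$. The rest has $\|\cdot\|$-norm $O(\bar r)$ and $|\cdot|_{\rm CM}$-norm $O(\bar r^{-1/2}/\varsigma)$. The same summation gives the last assertion.
\end{proof}

\begin{proposition}\label{p:first}
Let $x\in\R$, $0<\sigma\le1$ and $|k|+|k'|\le\exp(-(\cdot-x)^2/2\sigma^2)$. Then, in steady state,
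\[
|\E k(X^n)-\E k(X_*)|+|\E[D^nk(X^n)]-\E[D_*k(X_*)]|\le C\e(\sigma+\e)^c\log\lambda .
\]
\end{proposition}

\begin{proof}
By \eqref{e:hyb2} and the bounded density of $X_*$, the Kolmogorov distance between $X(T)$ and $X_*$ is $O(\e^c)$. So \eqref{e:lip} gives $\|\Lambda\|_{L^2}\le C(\sigma+\e)^c$ at all the points in \eqref{e:dynkin}. Since $V(s)\le\e Z$, Lemmas \ref{l:one} and \ref{l:der} bound the three terms there by $Z\Lambda$ times
\[
\omega(r)+\e^{-1}\1\{r\le\e Z\},\qquad\omega(r)K_2,\qquad\omega(r)K_3 ,
\]
with an average over $\theta$ and $(S,\Gamma)$ in the third. Take expectations and integrate over $r$. The integrals are $O(\log\lambda)$ times $\sup\|\Lambda\|_{L^2}$. The $O(\e)$ error in $D^n$ contributes at most $C\e\,\E|k(X^n)|$, which is also within the bound.
\end{proof}

\section{The expansion for smooth test functions}\label{s:4}

\begin{proposition}\label{p:second}
Let $h=h_0*\gamma_\sigma$, where $h_0$ is $1$-Lipschitz and $0<\sigma\le1$. Then $\cE_b(h)$ exists and, in steady state,
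\[
|\E h(X^n)-\E h(X_*)-\e\,\cE_b(h)|\le C\sigma^{-2}\e^{1+c}.
\]
\end{proposition}

\begin{proof}
We shall show that, for each power $\tau$ of $2$ in $[\e,\frac14]$,
\begin{equation}\label{e:second}
\big|\e^{-1}\big(\E h(X^n)-\E h(X_*)\big)-\E[h(X_*)\cH_{\tau,b}]\big|\le C\sigma^{-2}(\tau^c+\e^c\tau^{-C})\log\lambda .
\end{equation}
This suffices. For given $b$ and small $\tau$, choose $\lambda\asymp\tau^{-K}$ with $K$ large and with $n$ in \eqref{e:n} an integer. Applying \eqref{e:second} to $\tau$ and $\tau/2$ shows that $\E[h(X_*)\cH_{\tau,b}]$ converges, with error $O(\sigma^{-2}\tau^c)$. For given $\lambda$, then take $\tau$ to be a small power of $\e$.

As $\E\cH_{\tau,b}=0$, we may assume $h_0(0)=0$. Use \eqref{e:dynkin} with $\varphi=h_0\circ\Phi_T$ and $\varsigma=\sigma$, and drop the extra coordinate. Now $\Lambda\le Z$. Call a term \emph{negligible} if its expected absolute value, integrated over $s$, is bounded by the right side of \eqref{e:second}. Lemmas \ref{l:one} and \ref{l:der} give $\E|\cR^j_s|\le C\omega(r)\sigma^{-2}\log\lambda$. We may therefore restrict to $4\tau\le r\le1/\tau$. Put $w=V(s)$ and $Y=w/\e\le Z$, and let $P=P_l$ with $\tau_l=\tau$.

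\smallskip
{\it Step 1: the terms $\cR^1$ and $\cR^2$.} Call a direction $y$ \emph{thin} if $|y|_s\le Z$ and $\|y\|\le\e Z/\tau$. For $0\le x\le w$ the directions
\[
I_{s,x},\qquad\kappa*I_{s,x},\qquad H_{s+x}-H_s,\qquad\kappa_{s+x}-\kappa_s
\]
are thin. The factor $1/\tau$ allows for their value at $T$, since $\1\{x>r\}\le w/\tau$. By \eqref{e:chi}, $\e^{-2}\chi_{s,w}+\frac12\alpha_1Y^2H_s$ is thin too. So, up to a negligible term,
\begin{equation}\label{e:R1}
\cR^1_s=-\Big(b+\frac{\alpha_1}2Y^2\Big)u'[H_s].
\end{equation}

For any directions $y$ and $\psi_1$ vanishing before $s$, \eqref{e:ibp} and \eqref{e:pieces} give
\begin{equation}\label{e:thin}
|u''[y,P\psi_1]|\le C\Lambda\tau^{-1/2}\|y\|\,|\psi_1|_s,\qquad|u''[y,\psi_1-P\psi_1]|\le C\Lambda\tau^{1/2}\omega(r)|y|_s|\psi_1|_s .
\end{equation}
Hence $u''[y,\psi_1]$ is negligible when $y$ is thin and $|\psi_1|_s\le Z$.

The customer abandons with probability $\alpha w+O(w^2)$, and then $\psi$ is thin. This event contributes negligibly to $\cR^2_s$. Otherwise $\psi=I_{s,w+S}-w(\kappa_s+y)$, where $y=w^{-1}\int_0^w(\kappa_{s+x}-\kappa_s)\dif x$ is thin. The direction $\bE I_{s,w+S}-H_s$ is also thin. For $x\ge w$ we have $f(x-w)=f(x)-wf'(x)+O(w^2)$, with a remainder that decays faster than any power of $x-w$. The range $x<w$ has length $w$ and involves only thin directions $I_{s,x}$. Expanding the square and multiplying by $\bar G(w)=1-\alpha w+O(w^2)$, we obtain, up to a negligible term,
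\begin{equation}\label{e:R2}
\cR^2_s=-Y\Big(\frac12\int_0^\infty(f'+\alpha f)(x)\,u''[I_{s,x}^2]\,\dif x+u''[H_s,\kappa_s]\Big).
\end{equation}
By \eqref{e:pieces} and \eqref{e:thin}, applying $P$ to each direction in \eqref{e:R1} and \eqref{e:R2} makes a negligible change.

\smallskip
{\it Step 2: the term $\cR^3$.} Couple $\psi$ with $\psi^0=I_{s,S'}$ as in Lemma \ref{l:one}. The conditional density of $S'$ is $f$, so $S'$ is independent of the queue. By that lemma and the Cauchy--Schwarz inequality, replacing the three directions $\psi$ by $\psi^0$ costs $O(\e^{1/2}\omega(r)\sigma^{-2}\log\lambda)$.

We claim that they may then be replaced by $P\psi^0$. The difference consists of the terms of the dyadic expansion whose finest piece has scale $\tau_l<\tau$. By the first inequality in \eqref{e:ibp}, it is at most
\[
C|\psi^0|_s^2\sum_{l:\,\tau_l<\tau}\ \sum_{v\in\{s,s+S'\},\,v<T}\tau_l^{-1}\|\partial_{\pi\phi_{v,l}}\varphi\|_{L^2}.
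\]
Let $X$ be the solution with input \eqref{e:hyb}. The direction $\pi\phi_{v,l}$ vanishes at $T$ and has integral zero. We may therefore subtract the constant $g(T-v)\1\{X(v)>0\}$ from the kernel in \eqref{e:grad}. Proposition \ref{p:grad} then gives
\[
\tau_l^{-1}|\partial_{\pi\phi_{v,l}}\varphi|\le Z\omega(T-v)\Big(\tau_l+\frac1{\tau_l}\int_{|t-v|\le6\tau_l,\ t<T}\1\{X(t)X(v)\le0\}\,\dif t\Big).
\]
The estimate \eqref{e:hyb2} also holds at the random times appearing here. Indeed, $S'$ is independent of the input with $\theta=0$, and by Proposition \ref{p:grad} the shift $\theta\e\psi$ changes $X$ by at most $\e Z$. Since $X_*$ has a bounded density and increments of order $|t-v|^{1/2}$, a sign change between $v$ and $t$ has probability at most $C(\tau+\e)^c$. There are $O(\log\lambda)$ scales, and $\omega(T-v)\le(1+S')^2\omega(r)$. H\"older's inequality proves the claim.

\smallskip
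{\it Step 3: passage to the limit process.} Every direction now has the form $P\psi_1$, where $\psi_1$ is one of $I_{s,x}$, $H_s$ and $\kappa_s$. We have
\[
|P\psi_1-\varrho_\tau*\psi_1|_s\le C\int_{(T-2\tau,T]}(1+v-s)^3|\dif\psi_1|(v).
\]
As $\psi_1$ is a translate by $s$ of a fixed function, the right side has integral at most $C\tau|\psi_1|_s$ over $s$. By Lemma \ref{l:der}, we may replace $P\psi_1$ by $\varrho_\tau*\psi_1$.

These last directions are produced by drifts of $B$ on $[s,T]$, as in \eqref{e:CM}. The Cameron--Martin formula, with the origin of time in $\cI_\tau$ moved to $T$, gives
\[
u^{(m)}(s,y)[\varrho_\tau*\psi_1,\dots,\varrho_\tau*\psi_m]=\E\Big[\varphi\big(\fm+\pi(y+\zeta_s)+\eta\big)\wick{\textstyle\prod_j\cI_\tau(\psi_j)}\Big].
\]
The Wick product has $L^2$ norm at most $C\tau^{-m/2}\prod|\psi_j|_s$. For each $s$ use the coupling of Lemma \ref{l:coup}. Then $Y\approx X_*^+(s)$. By \eqref{e:hyb2}, once the noise of variance $\sigma^2$ is averaged out, $\varphi$ at the input \eqref{e:hyb} is $\approx h(X_*(T))$. Making these two substitutions costs $O(\e^c\tau^{-3/2})$ for each $s$, over a range of length at most $1/\tau$. Finally $\frac12\int_0^1(1-\theta)^2\dif\theta=\frac16$. By stationarity, what remains of the integral in \eqref{e:dynkin} is $\E[h(X_*)\cH_{\tau,b}]$. This proves \eqref{e:second}.
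\end{proof}

\section{Proofs of Theorems \ref{t:main} and \ref{t:staff}}\label{s:5}

\begin{proof}[Proof of Theorem \ref{t:main}]
In steady state each level is crossed upwards and downwards at the same rate, so $\lambda\PP(N=i)=\E[\mu;N=i+1]$ for $i\ge0$. Also $\mu=0$ when $N=0$. For every Lipschitz $k$ it follows that
\begin{equation}\label{e:cross}
\e^{-1}\E[k(X^n+\e)-k(X^n)]=\E[D^nk(X^n)].
\end{equation}
Take $k\in C_c^\infty$ and let $\lambda\to\infty$. Proposition \ref{p:first} gives
\begin{equation}\label{e:score}
\E k'(X_*)=\E[D_*k(X_*)].
\end{equation}
Hence $p(x)=\E[D_*;X_*\ge x]$ is a version of the density of $X_*$. By Lemma \ref{l:limit} and the Cauchy--Schwarz inequality, it is $\frac12$-H\"older and strictly positive. The identity \eqref{e:score} extends to Lipschitz $k$ vanishing at infinity.

(i) For $x\in\R$ let $j=(\cdot-x)^+$, $j_\sigma=j*\gamma_\sigma$ and $k_\sigma=j-j_\sigma$. The function $k_\sigma$ satisfies the hypothesis of Proposition \ref{p:first}. Put
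\[
\Pi_n(x)=\e^{-1}\E[j(X^n+\e)-j(X^n)].
\]
Then $\Pi_n(x_k)=\PP(N\ge k)$. Applying \eqref{e:cross} to $k_\sigma$ and Taylor's formula to $j_\sigma$ gives
\[
\Pi_n(x)=\E[D^nk_\sigma(X^n)]+\E j_\sigma'(X^n)+\frac\e2\E j_\sigma''(X^n)+O(\e^2\sigma^{-2}).
\]
We treat the three expectations by Proposition \ref{p:first} with \eqref{e:score}, by Proposition \ref{p:second}, and by Lemma \ref{l:coup}, respectively:
\begin{align*}
\E[D^nk_\sigma(X^n)]&=\E k_\sigma'(X_*)+O\big(\e(\sigma+\e)^c\log\lambda\big),\\
\E j_\sigma'(X^n)&=\E j_\sigma'(X_*)+\e\,\cE_b(j_\sigma')+O(\e^{1+c}\sigma^{-3}),\\
\E j_\sigma''(X^n)&=p(x)+O(\sigma^{1/2}+\e^c\sigma^{-2}).
\end{align*}
In the second line we used that $j'_\sigma$ is the convolution of a $C/\sigma$-Lipschitz function with $\gamma_{\sigma/\sqrt2}$. Since $k_\sigma'+j_\sigma'=\1_{[x,\infty)}$ almost everywhere, we obtain, uniformly in $x$,
\begin{equation}\label{e:final}
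\Big|\frac{\Pi_n(x)-\PP(X_*\ge x)}\e-\frac{p(x)}2-\cE_b(j'_\sigma)\Big|\le C(\sigma+\e)^c\log\lambda+C\e^c\sigma^{-3}.
\end{equation}
Apply this to $\sigma$ and to $\sigma'\in[\sigma/2,\sigma]$, with $\lambda\asymp\sigma^{-K}$ and $K$ large. It follows that $\cE_b(j_\sigma')$ converges as $\sigma\to0$, uniformly in $x$ and with error $O(\sigma^c)$. Its limit is $\Psi_b(x)$. Both limits in \eqref{e:Psi} are uniform in $x$, and $\E[j'_\sigma(X_*)\cH_{\tau,b}]$ is bounded and continuous in $x$ and affine in $b$. So $\Psi_b$ has the same properties. Taking $\sigma$ to be a small power of $\e$ in \eqref{e:final} proves (i).

(ii) Take $x=0$ and write $\E(X^n)^+=\E k_\sigma(X^n)+\E j_\sigma(X^n)$. Propositions \ref{p:first} and \ref{p:second} give
\[
\big|\e^{-1}\big(\E(X^n)^+-\E X_*^+\big)-\cE_b(j_\sigma)\big|\le C(\sigma+\e)^c\log\lambda+C\e^c\sigma^{-2}.
\]
We conclude as in (i).
\end{proof}

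\begin{proof}[Proof of Theorem \ref{t:staff}]
Here $\kappa=f\ge0$, so raising $\beta$ by $\theta$ lowers $X_*$ by at least $\theta$. As $p>0$, the function $\beta\mapsto\PP(X_*\ge0)$ is strictly decreasing, and it tends to $0$ at infinity. It is continuous by Proposition \ref{p:grad}. Taking expectations in \eqref{e:limit} gives $\E X_*^-=\beta$. So $\PP(X_*<0)\le\beta/z+Cz$ for all $z>0$, with $C$ independent of $\beta$. The function therefore tends to $1$ as $\beta\downarrow0$, which proves the first assertion.

Let $N_n$ be the steady-state number in system with $n$ servers, and let $\Pi(n)=\PP(N_n\ge n)$ be the probability of delay. A customer starts service once fewer than $n$ of her predecessors remain. By induction, every departure time is thus nonincreasing in $n$. It follows that
\[
\Pi(n+1)\le\PP(N_n\ge n+1)\le\Pi(n).
\]
By Theorem \ref{t:main} and the continuity of $p$ and $\Psi_b$, the middle term is $\Pi(n)-\e p(0)+o(\e)$, and the first is $\Pi(n)-\e\Upsilon(0)+o(\e)$. Hence $\Upsilon(0)\ge p(0)$. Now take $b_0>|b_*|+2$. For $|b|\le b_0$,
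\[
\Pi(n)=\epsilon-\e\,\Upsilon(0)\big(b-b_*+O(\lambda^{-c})\big).
\]
Since $\Pi(n)$ is nonincreasing in $n$, the theorem follows.
\end{proof}

\appendix
\section{Proof of Proposition \ref{p:grad}}\label{a:A}

Let $\alpha>0$, let $\mathsf e(x)=\alpha e^{-\alpha x}$ for $x\ge0$, and let $\vartheta:[0,\infty)\to[0,1]$ be measurable. Consider the increasing Markov chain whose step from $t$ has density $f$ with probability $\vartheta(t)$, and density $\mathsf e$ otherwise. For an initial density $\rho$, let $g_\rho$ be the density of the expected occupation measure. Thus
\begin{equation}\label{e:occ}
g_\rho=\rho+f*(\vartheta g_\rho)+\mathsf e*((1-\vartheta)g_\rho).
\end{equation}

\begin{lemma}\label{l:chain}
For $\rho,\rho'\in\{f,\mathsf e,H\}$ and every $q$, we have $|g_\rho(r)-g_{\rho'}(r)|\le C_q(1+r)^{-q}$, uniformly in $\vartheta$.
\end{lemma}

\begin{proof}
All step densities are at most $C_q(1+x)^{-q}$. So the expected number of visits to any unit interval is bounded. Consequently the occupation density $g^x$ of the chain after leaving $x$ is bounded, and in particular $\nu$ is bounded. Moreover, the overshoot over any level above the starting point exceeds $\ell$ with probability at most $C_q\ell^{-q}$.

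We next bound $g^x$ from below. Let $x'$ be the position from which the first $\mathsf e$-step is made, and let $g_0^x$ be the density of the visits made before that step. Comparison with a chain that makes only $f$-steps gives, for $t>x$,
\[
\nu(t-x)\le g^x_0(t)+\|\nu\|_\infty\PP(x'<t),\qquad g^x(t)\ge g_0^x(t)+\mathsf e(t-x)\PP(x'<t).
\]
Hence $g^x(t)\ge\min\{1,\mathsf e(t-x)/\|\nu\|_\infty\}\,\nu(t-x)$. By the renewal density theorem \cite[Chapter XI]{Fe}, $\nu\ge\frac12$ on some half-line $[L_1,\infty)$.

Choose $L_0$ so that every overshoot is at most $L_0$ with probability at least $\frac12$, and put $L=L_0+L_1$. From any $x\in[y,y+L_0]$ we have $g^x\ge c$ on $[y+L,y+L+1]$. The first visit to $[y+L,\infty)$ then has density at least $c-C\theta$ on $[y+L,y+L+\theta]$, because visits in that interval that are not the first contribute at most $C\theta$. Fix a small $\theta$. From every starting point $x\le y$, the law of the first visit to $[y+L,\infty)$ thus dominates $c'$ times the uniform law on $[y+L,y+L+\theta]$, where $c'>0$ is a constant.

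Let $d(y)$ be the total variation distance between the laws of the first visit to $[y,\infty)$ under $\rho$ and under $\rho'$. It is nonincreasing, and the above shows that
\[
d(y+\ell+L)\le(1-c')d(y)+C_q\ell^{-q}.
\]
Iterating with $\ell=\sqrt r$ shows that $d(r)$ decays faster than any power of $r$. Since $\int_r^{r+1}|g_\rho-g_{\rho'}|\le Cd(r)$, equation \eqref{e:occ} gives the pointwise bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:grad}]
(i) Apply the lemma with $\vartheta\equiv1$ and any $\alpha>0$. Then $g_f=\nu$ and $g_H=1$.

(ii) It is enough to prove $|g|\le Z\omega$. The bound on $g'$ follows by differentiating the equation for $g$. The Lipschitz bound follows by integrating \eqref{e:grad} along the segment from $x$ to $x'$.

{\it Case (a).} Laplace transforms show that $\kappa-\mathsf e*\kappa=f-\mathsf e$. By \eqref{e:occ}, the function $\tilde g=g_f-g_{\mathsf e}$ satisfies
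\[
\tilde g-\mathsf e*\tilde g=(f-\mathsf e)+(f-\mathsf e)*(\vartheta\tilde g).
\]
The operator $y\mapsto y-\mathsf e*y$ is injective, so $\tilde g=\kappa+\kappa*(\vartheta\tilde g)$. Thus $g=\tilde g$, and Lemma \ref{l:chain} applies.

{\it Case (b).} Extend $y$ by zero to negative times and put
\begin{equation}\label{e:semi}
[y]^5=\int_{-\infty}^t\Big(|y(v)|^5+\Big|\int_v^ty\Big|^5\Big)(1+t-v)^{-4}\dif v .
\end{equation}
Under \eqref{e:tame} we have $[y]\le Z$. The function $Y=y+\nu*y$ satisfies $Y-f*Y=y$ and
\[
Y(v)-\int_0^ty=y(v)-\int_v^ty+((\nu-1)*y)(v).
\]
By (i) and Young's inequality, the right side is $(1+t-v)^{4/5}$ times a function whose $L^5$ norm is at most $C[y]$.

Fix the input and $v\in[0,t]$. Let $v_k=v-S_1-\dots-S_k$, for independent service times $S_i$, and write $\mathbf E_v$ for expectation over these alone. Let $M$ be the first $k\ge1$ with $v_k<0$ or $X(v_k)<0$. Iterating $X=x+f*X^+$ gives
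\[
0\le f*X^+(v)=\mathbf E_v\sum_{1\le k<M}x(v_k)\le-\frac\beta2(\mathbf E_vM-1)+\mathbf E_v[Y(v_1)-Y(v_M)].
\]
The densities of $v_1$ and $v_M$ are at most $\|\nu\|_\infty$. By H\"older's inequality and Wald's identity, the last expectation is at most $C[y](1+t-v+\mathbf E_vM)^{4/5}$. Hence $\mathbf E_vM\le\ell/2$ for all $v\ge t-r$, where $\ell=\lceil C(1+[y])^5(1+r)^{4/5}\rceil$.

Start the walk at $t$. By the Markov property, the event $\{M>k,\ v_k\ge t-r\}$ has probability at most $2^{-\lfloor k/\ell\rfloor}$. Now
\[
0\le g(r)\le\sum_{k\ge0}\mathbf E_t\big[f(r-t+v_k);M>k\big].
\]
The terms with $k\le r/4$ sum to $O(\omega(r))$, because $f$ and $\PP(S_1+\dots+S_{\lfloor r/4\rfloor}>r/2)$ decay faster than any power. The other terms sum to at most $C\ell\,2^{-r/(4\ell)}\le C(1+[y])^C\omega(r)$.
\end{proof}

\section{Proof of Proposition \ref{p:mom}}\label{a:B}

We use Rosenthal's inequality: for a martingale $M$ with jumps $\Delta M$ and $p\ge2$,
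\[
\|M\|_{L^p}\le C_p\|\langle M\rangle\|_{L^{p/2}}^{1/2}+C_p\Big(\E\sum|\Delta M|^p\Big)^{1/p}.
\]

We first pass from $Q$ to $V$. Suppose that $Q(t)\le\lambda\ell Z$ for all $t$, where $\e\le\ell\le\lambda^{-1/5}$. If $\bar G(x)\ge\frac34$, then \eqref{e:VQ} gives
\[
\PP(V(t)>x)\le e^{-c\lambda x}+\PP(Q(t+x)\ge\lambda x/2).
\]
In case (b) this holds for all $x$, so $V(t)\le\ell Z$. In case (a) it holds for $x\le x_0$, for some $x_0>0$. In particular $\PP(V(t)>x_0)$ decays faster than any power of $\lambda$. We also have the crude bound $V(t)\le\sum_{a_i\le t}(a_i+\Gamma_i+S_i-t)^+\le\lambda Z$. So in both cases
\begin{equation}\label{e:QV}
Q(t)\le\lambda\ell Z\ \text{ for all }t\quad\Longrightarrow\quad V(t)\le\ell Z\ \text{ for all }t.
\end{equation}

\smallskip
{\it Case (b).} Here $\psi_i=H_{a_i}+\psi_i^{\rm s}$ with $\psi_i^{\rm s}=\1_{[e_i,d_i)}-H_{e_i}$. Given the arrival times, the $\psi^{\rm s}_i$ are martingale differences and the $e_i$ are predictable. Put $Y=\sum_iH(t-e_i)$. The number of busy servers is $Y+\sum_i\psi_i^{\rm s}(t)\le n$, and the conditional variances of the $\psi_i^{\rm s}(t)$ sum to at most $Y$. Hence $\|Y\|_{L^p}\le n+C\|Y\|_{L^p}^{1/2}+C$. This norm is finite, so $Y\le\lambda Z$. As $\bar F(1)>0$, at most $\lambda Z$ customers enter service in any unit interval.

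For $t\le t'$ we have
\begin{gather*}
|\psi_i^{\rm s}(t)|\le C(1+S_i)^3\omega(t-e_i)\1\{e_i\le t\},\\
\Big|\int_t^{t'}\psi_i^{\rm s}\Big|\le C(1+S_i)^3\omega((t-e_i)^+)\1\{e_i\le t'\}.
\end{gather*}
By Rosenthal's inequality, $\e\sum_{a_i\le s}\psi_i^{\rm s}$ satisfies \eqref{e:tame}. So does $\e$ times the compensated Poisson sum of the $H_{a_i}$. The remaining part of $\xi_s$ is bounded by $\e b_0\le\beta/2$. Thus $|\xi_s(t)|\le Z$ and $\fm+\xi_s$ is tame. Now \eqref{e:plus} gives $Q(t)\le\lambda\e Z$, and \eqref{e:QV} finishes the proof.

\smallskip
{\it Case (a).} Since $e\le a+\Gamma$, we have $\bE|\psi_{a,w}(t)|^p\le C_p\omega(t-a)$ uniformly in $w$. So $\xi_s(t)$ is the sum of a compensated Poisson integral bounded by $Z$, a term $O(\e)$, and $\e\lambda\int_0^s\chi_{a,V(a)}(t)\dif a$. If $V\le\ell Z$ at all times, it follows that $|\xi_s(t)|\le(1+\ell^2/\e)Z$. By \eqref{e:plus}, $Q(t)\le\lambda(\e+\ell^2)Z$. In view of \eqref{e:QV}, two iterations starting from $\ell=\lambda^{-1/5}$ prove the proposition. It remains to show that $Q(T)\le\lambda^{4/5}Z$ for every $T$.

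Summing \eqref{e:psi} over customers gives
\begin{equation}\label{e:ab}
N(t)-n=\Xi(t)+f*Q(t)-\sum_{i\text{ abandons}}H(t-e_i),
\end{equation}
where $\Xi+n$ is the sum over customers of the first two terms on the second line of \eqref{e:psi}. As above, $\Xi(t)^+\le\sqrt\lambda\,Z$. Put $y=\lambda^{-1/5}$ and $\theta=\lambda^{11/20}$. Let $t^*$ maximize $Q(t)-\theta(T-t)$ over the grid $\{T-j/\lambda:j\ge0\}$, where $Q=0$ at negative times. Each $Q(t)$ is dominated by a Poisson variable of mean $\lambda\E\Gamma$. Let $A_0(t)$ be the number of arrivals in $(t-1/\lambda,t]$. By union bounds, outside an event whose probability decays faster than any power of $\lambda$, we have $T-t^*\le\lambda^4$, and at every grid point $t\in[T-\lambda^4,T]$:
\begin{itemize}
\item $\Xi(t)\le\theta$ and $f*A_0(t)\le\theta$;
\item at most $2\lambda y$ customers arrive in $(t-y,t]$;
\item if $t\ge y$, at least $\alpha\lambda y^2/8$ customers with patience at most $y/2$ arrive in $(t-y,t-y/2]$.
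\end{itemize}

Suppose that these properties hold and that $Q(T)>2\lambda y$. Then $Q(t^*)>2\lambda y$, so a customer who arrived by time $t^*-y$ is still waiting at $t^*$. No later customer has entered service. The customers counted in the last item have therefore all abandoned during $(t^*-y,t^*]$. On the other hand, maximality gives
\[
Q(t^*-v)\le Q(t^*)+\theta(v+1/\lambda)+A_0(t^*-v)\qquad\text{for }v\ge0,
\]
and so $f*Q(t^*)\le Q(t^*)+3\theta$. Equation \eqref{e:ab} at $t^*$ now yields $\bar F(y)\alpha\lambda^{3/5}/8\le4\lambda^{11/20}$, which is false for large $\lambda$. Hence $Q(T)\le2\lambda^{4/5}$ outside the exceptional event. Together with $Q(T)\le\lambda Z$, this gives $Q(T)\le\lambda^{4/5}Z$. \qed

\end{document}
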